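\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
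\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{On the phase-field reconstruction of cavities without geometric constraints in a nonlinear model from cardiac electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the phase-field functional proposed by Beretta, Cerutti, Pierotti and Ratti to recover insulating cavities in a planar semilinear Neumann problem from one boundary measurement. Its $\Gamma$-convergence was known on a non-convex class of phase fields with a uniformly Lipschitz level set, the two small parameters being sent to zero one after the other. We compute the $\Gamma$-limit on the whole convex set used in computations, as the parameters vanish together at arbitrary rates. The limit is explicit, involves partially conducting cracks, and is the lower semicontinuous envelope of the perimeter-penalized misfit on smooth cavities. We also exhibit a convex set on which the limit is the original functional, which answers a question of those authors.
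\end{abstract}

\section{Introduction}

Let $\Omega$ be a planar domain and $D$ a compact subset of it. We are concerned with the recovery of $D$ from the trace, on an arc $\Sigma\subset\partial\Omega$, of the solution $u=u(D)$ of
\begin{equation}\label{cav}
\left\{
\begin{aligned}
-\Delta u+u^3&=f&&\text{in }\Omega\setminus D,\\
\frac{\partial u}{\partial\nn}&=0&&\text{on }\partial\Omega\cup\partial D.
\end{aligned}
\right.
\end{equation}
In cardiac electrophysiology $u$ is a stationary transmembrane potential and the cavity $D$ is an ischemic region. Uniqueness for this inverse problem, among finite unions of disjoint simply connected Lipschitz cavities, is due to Beretta, Cerutti and Pierotti \cite{BCP}.

For the reconstruction, Beretta, Cerutti, Pierotti and Ratti \cite{BCPR} minimize
\begin{equation}\label{J}
J(D)=\frac12\int_\Sigma(u(D)-u_{meas})^2+\alpha\Per(D),\qquad\alpha>0,
\end{equation}
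over a compact class $\cD$ of uniformly Lipschitz cavities. Following \cite{BC,BRV}, they fill the cavity with a material of conductivity $\delta$ and replace the perimeter by a Modica--Mortola energy with interface width $\eps$. The resulting functional $J_{\delta,\eps}$ is defined on a convex set $\cK\subset H^1(\Omega;[0,1])$, and their algorithm works on $\cK$. Their main results \cite[Theorems 4.8 and 4.13]{BCPR}, however, concern the non-convex subset $\cK_\eta$ of those $v$ for which $\{v<\eta\}$ is a cavity of $\cD$. On $\cK_\eta$, letting first $\eps\to0$ and then $\delta\to0$, they obtain $J$ as $\Gamma$-limit. The behaviour on $\cK$ is left open, and \cite[Section 7]{BCPR} asks whether any convex set can replace $\cK_\eta$.

Here we settle both points. Our main result, Theorem \ref{main}, states that on the whole of $\cK$, and with no relation between $\delta$ and $\eps$, the functionals $J_{\delta,\eps}$ $\Gamma$-converge as $(\delta,\eps)\to(0,0)$ to
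\[
J_0(v)=\min_u\Big\{\frac12\int_\Sigma(u-u_{meas})^2+\alpha\TV(v)+2\alpha\,\Hu(S_u\setminus S_v)\Big\}.
\]
In this formula $v$ is the indicator function of the conducting region and $S_u$, $S_v$ are jump sets. The function $u$ ranges over the $SBV$ solutions of the equation which vanish where $v=0$ and satisfy a local energy inequality (Definition \ref{diss}). Such a solution may jump across cracks, and current may leak through a crack from the higher potential to the lower one. Moreover, $J_0$ is the lower semicontinuous envelope of $J$ on smooth cavities. In particular
\[
\lim_{(\delta,\eps)\to(0,0)}\ \min_{\cK}J_{\delta,\eps}=\inf\{J(D):D\text{ a smooth cavity}\},
\]
with no bound on the Lipschitz constants or on the number of components of $D$. The cracks cannot be omitted: $J_0$ may be strictly smaller than $J$ at a cavity of $\cD$, even for exact data (Remark \ref{strict}).

Theorem \ref{hull} answers the second question. On the closed convex hull of $\cK_\eta$ the joint $\Gamma$-limit is $J$ on $\cD$. Minimizers over this set converge to the true cavity when the noise, $\alpha$ and $\delta$ vanish together and $\eps=O(\alpha)$.

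Let us place these results in the literature. For a fixed positive conductivity the misfit is continuous in $L^1$, and the limit $\eps\to0$ needs no geometric constraint \cite{BRV}. For cavities in the linear conductivity equation, Rondi \cite{R} proved convergence of a related phase-field method as the noise vanishes, for unknowns in an a priori compact Lipschitz class. In elasticity, $\Gamma$-convergence as $\delta,\eps\to0$ is stated as an open issue in \cite{ABCRV}. Planar Neumann problems are stable when the length and the number of components of the boundary are bounded \cite{CD}. Without the latter bound, transmission conditions appear, as in the Neumann sieve \cite{Da,Mu}. Dal Maso, Franzina and Zucco \cite{DFZ} characterized these conditions when the holes concentrate on a given $C^1$ manifold.

The surface term of $J_0$, with cracks counted twice, was found by Braides, Chambolle and Solci \cite{BCS} in the relaxation of energies where the set and the function are independent variables. In \eqref{J} they are not independent: the potential must solve the equation in the approximating domain, and the cost is not the energy of that equation. The main new step is therefore Theorem \ref{density}. It shows that every solution satisfying the energy inequality, with an arbitrary jump set of finite length, is a limit of exact solutions of \eqref{cav} with the optimal perimeter.

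Section \ref{sec:not} fixes the notation and the assumptions. Section \ref{sec:dir} describes the limits of solutions of the direct problem. Section \ref{sec:rec} contains the $\Gamma$-convergence theorems and their consequences, and Section \ref{sec:fin} comments on their scope. Theorem \ref{density} is proved in the Appendix.

\section{Notation and main assumptions}\label{sec:not}

\begin{assumption}\label{as1}
$\Omega\subset\R^2$ is a bounded Lipschitz domain, $\Sigma\subset\partial\Omega$ is an open arc and $u_{meas}\in L^2(\Sigma)$.
\end{assumption}

\begin{assumption}\label{as2}
For a given $d_0>0$, let $\omega=\{x\in\Omega:\dist(x,\partial\Omega)>d_0\}$. The source $f\in L^\infty(\Omega)$ is nonnegative, is not identically zero, and vanishes in $\omega$. We set $\kappa=\|f\|_\infty^{1/3}$.
\end{assumption}

\begin{assumption}\label{as3}
The open set $\omega$ has Lipschitz boundary.
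\end{assumption}

Assumption \ref{as3} is not made in \cite{BCPR}. It concerns only the known region in which cavities are sought, and it holds whenever $\Omega$ is convex, as in the experiments of that paper. It enters only through Lemma \ref{smooth} and is not needed in Subsection \ref{sub:hull}.

For a compact set $K\subset\Omega$ we write $\Omega_K=\Omega\setminus K$ and
\[
\cM(K)=\limsup_{r\to0}\frac1r\,\big|\{0<\dist(\cdot,K)<r\}\big|.
\]
A \emph{Lipschitz} (\emph{smooth}) \emph{cavity} is a compact subset of $\omega$, possibly empty, which is the closure of an open set with Lipschitz (smooth) boundary. As in \cite{BCPR}, $\cD$ is the class of unions of at most $M$ compact simply connected sets, with Lipschitz boundary of fixed constants $r_0,L_0$, at distance at least $d_0$ from each other and $2d_0$ from $\partial\Omega$. We suppose that $\cD$ is not empty. For a fixed $\eta\in(0,1)$ we set
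\begin{gather*}
X_{0,1}=\{\chi_{\Omega_D}:D\in\cD\},\qquad
\cK=\{v\in H^1(\Omega;[0,1]):v=1\text{ a.e. in }\Omega\setminus\omega\},\\
\cK_\eta=\{v\in\cK:\{v\ge\eta\}=\Omega_D\text{ up to a null set, for some }D\in\cD\}.
\end{gather*}

For $v\in\cK$ and $\delta\in(0,1)$, let $a_\delta(v)=\delta+(1-\delta)v$ and let $u=u_\delta(v)\in H^1(\Omega)$ solve
\begin{equation}\label{weak}
\int_\Omega\big(a_\delta(v)\nabla u\cdot\nabla\phi+vu^3\phi\big)=\int_\Omega f\phi\qquad\forall\phi\in H^1(\Omega).
\end{equation}
Let $W\in C([0,1])$ be positive in $(0,1)$ and zero at $0$ and $1$, and define $\gamma$ by $2\gamma\int_0^1\sqrt W=1$. This covers both potentials $v^2(1-v)^2$ and $v(1-v)$ of \cite{BCPR}. The phase-field functional is
\[
J_{\delta,\eps}(v)=\frac12\int_\Sigma(u_\delta(v)-u_{meas})^2+\alpha G_\eps(v),\qquad
G_\eps(v)=\gamma\int_\Omega\Big(\eps|\nabla v|^2+\frac{W(v)}\eps\Big).
\]

We shall use the following known facts.

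\begin{proposition}\label{known}
\emph{(i)} $X_{0,1}$ is compact in $L^1(\Omega)$ \cite[Proposition 2.3 and Lemma 4.11]{BCPR}.

\emph{(ii)} For fixed $\delta$, the map $v\mapsto\int_\Sigma(u_\delta(v)-u_{meas})^2$ is $L^1$-continuous on $\cK$ \cite[Proposition 4.4]{BCPR}.

\emph{(iii)} If $D,D'\in\cD$ and $u(D)=u(D')$ on $\Sigma$, then $D=D'$ \cite{BCP}.
\end{proposition}

For $BV$ and $SBV$ functions we follow \cite{AFP}. We denote by $Du$ the distributional gradient, by $\nabla u$ the density of its absolutely continuous part, by $S_u$ the jump set and by $u^\pm$ the traces on it. If $v\in BV(\Omega;\{0,1\})$, then $\TV(v)=|Dv|(\Omega)=\Hu(S_v)$.

\section{Analysis of the direct problem}\label{sec:dir}

\subsection{Well posedness and basic estimates}

For a measurable set $A\subset\Omega$ put
\[
\cE_A(w)=\int_A\Big(\frac12|\nabla w|^2+\frac14w^4-fw\Big),\qquad
\cR_A(w,u)=\int_A\Big(\frac12|\nabla w-\nabla u|^2+\frac1{12}(w-u)^4\Big).
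\]
Since $\frac14(b^4-a^4)-a^3(b-a)\ge\frac1{12}(b-a)^4$ for real $a,b$, we have
\begin{equation}\label{convex}
\cE_A(w)-\cE_A(u)\ge\int_A\big(\nabla u\cdot(\nabla w-\nabla u)+(u^3-f)(w-u)\big)+\cR_A(w,u).
\end{equation}
Let $K\subset\Omega$ be compact. Truncation at $0$ and $\kappa$ does not increase $\cE_{\Omega_K}$. Hence this strictly convex functional has a unique minimizer $u(K)$ in $H^1(\Omega_K)\cap L^4(\Omega_K)$, and $0\le u(K)\le\kappa$. For a Lipschitz cavity it is the weak solution of \eqref{cav}. We extend $u(K)$ by zero to $K$. Since $f=vf$ for $v\in\cK$, the same argument applies to \eqref{weak}. Testing with the solution, we find
\begin{equation}\label{bounds}
0\le u_\delta(v)\le\kappa,\qquad
\int_\Omega a_\delta(v)|\nabla u_\delta(v)|^2\le\kappa^4|\Omega|,\qquad
\int_{\Omega_K}|\nabla u(K)|^2\le\kappa^4|\Omega|.
\end{equation}
All the sequences of solutions considered below are therefore bounded in $H^1$ near $\partial\Omega$, and their traces are precompact in $L^2(\partial\Omega)$.

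We say that pairs $(v_n,u_n)$ \emph{converge} to $(v,u)$ if
\[
v_n\to v\ \text{ and }\ v_nu_n\to u\ \text{ in }L^1(\Omega),\qquad u_n\to u\ \text{ in }L^2(\partial\Omega).
\]
The pair associated with a compact set is $\mathbf s(K)=(\chi_{\Omega_K},u(K))$.

\subsection{Two continuity properties}

\begin{lemma}\label{cont}
Let $D$ be a Lipschitz cavity, let $\delta_n\to0$, and let $v_n\in\cK$ converge to $\chi_{\Omega_D}$ in $L^1(\Omega)$. Suppose that $\liminf_n\operatorname{ess\,inf}_Fv_n>0$ for every compact $F\subset\Omega_D$. Then $u_{\delta_n}(v_n)\to u(D)$ in $L^2(\partial\Omega)$.
\end{lemma}

\begin{proof}
Write $u_n=u_{\delta_n}(v_n)$ and $a_n=a_{\delta_n}(v_n)$. By \eqref{bounds}, any subsequence has a further one along which $u_n$ converges to some $u$ weakly in $H^1_{loc}(\Omega_D)$, a.e. in $\Omega_D$, and in $L^2(\partial\Omega)$. The fields $a_n\nabla u_n$ are bounded in $L^2(\Omega)$ and converge weakly to $\nabla u$ on compact subsets of $\Omega_D$. Also $\int_Da_n|\nabla u_n|\le C(\int_Da_n)^{1/2}\to0$. Thus $u\in H^1(\Omega_D)$, and \eqref{weak} gives $\int_{\Omega_D}(\nabla u\cdot\nabla\phi+u^3\phi-f\phi)=0$ for all $\phi\in H^1(\Omega)$. Every function of $H^1(\Omega_D)$ extends to $H^1(\Omega)$, so $u=u(D)$.
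\end{proof}

\begin{lemma}\label{smooth}
Let $K_n\subset\Omega$ be compact sets with $\sup_{K_n}\dist(\cdot,\omega)\to0$, $\sup_n\cM(K_n)<\infty$ and $\mathbf s(K_n)\to(v,u)$. Then there are smooth cavities $D_n$ with $\mathbf s(D_n)\to(v,u)$ and $\limsup_n\Per(D_n)\le\limsup_n\cM(K_n)$.
\end{lemma}

\begin{proof}
Fix $K=K_n$. For small $r$, let $\phi_r$ be a mollification of $\min\{1,\dist(\cdot,K)/r\}$ which differs from it by less than $r$. By the coarea formula and Sard's theorem, there is $t\in(r,1-r)$ such that $K^r=\{\phi_r\le t\}$ is smooth and
\[
(1-2r)\Per(K^r)\le r^{-1}|\{0<\dist(\cdot,K)<r\}|.
\]
Moreover $K\subset K^r\subset\{\dist(\cdot,K)<r\}$. If $u^*$ is a weak $H^1_{loc}(\Omega_K)$ limit of $u(K^r)$ along a sequence $r\to0$, then
\[
\cE_{\Omega_K}(u^*)\le\liminf\cE_{\Omega_{K^r}}(u(K^r))\le\lim\cE_{\Omega_{K^r}}(u(K))=\cE_{\Omega_K}(u(K)).
\]
So $u^*=u(K)$ and $\mathbf s(K^r)\to\mathbf s(K)$. We can therefore choose smooth compact sets $K_n'$ with $\mathbf s(K_n')\to(v,u)$, $\Per(K'_n)\le\cM(K_n)+1/n$ and $\sup_{K_n'}\dist(\cdot,\omega)\to0$.

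By Assumption \ref{as3}, there is a field $X\in C_c^\infty(\Omega;\R^2)$ such that $\mathrm{id}+tX$ maps $\overline\omega$ into $\omega$ for all small $t>0$. Let $t_n\to0$ so slowly that, with $\Phi_n=\mathrm{id}+t_nX$, the set $D_n=\Phi_n(K'_n)$ lies in $\omega$ for large $n$. Then $\Per(D_n)=\Per(K'_n)+o(1)$. Since $\Phi_n\to\mathrm{id}$ in $C^1$ and $f\circ\Phi_n\to f$ in $L^1$, we have
\[
\cE_{\Omega_{D_n}}(w)=\cE_{\Omega_{K'_n}}(w\circ\Phi_n)+o(1),
\]
uniformly among functions $0\le w\le\kappa$ with bounded Dirichlet integral. Hence $u(D_n)\circ\Phi_n$ minimizes $\cE_{\Omega_{K_n'}}$ up to $o(1)$. By \eqref{convex}, $\cR_{\Omega_{K_n'}}(u(D_n)\circ\Phi_n,u(K_n'))\to0$, and so $\mathbf s(D_n)\to(v,u)$.
\end{proof}

\subsection{Limits of solutions under a bound on the perimeter}

\begin{definition}\label{diss}
A \emph{dissipative state} is a pair $(v,u)\in BV(\Omega;\{0,1\})\times SBV(\Omega)$ such that
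\[
v=1\text{ in }\Omega\setminus\omega,\quad 0\le u\le\kappa v,\quad\nabla u\in L^2(\Omega;\R^2),\quad\Hu(S_u)<\infty,\quad u\in H^1(\Omega\setminus\overline\omega),
\]
and
\begin{align}
\int_\Omega\big(\nabla u\cdot\nabla\phi+(u^3-f)\phi\big)&=0&&\forall\phi\in H^1(\Omega),\label{eq}\\
\int_\Omega\big(|\nabla u|^2\varphi+u\nabla u\cdot\nabla\varphi+(u^3-f)u\varphi\big)&\le0&&\forall\varphi\in C_c^1(\Omega),\ \varphi\ge0.\label{ineq}
\end{align}
Its \emph{length} is $\cL(v,u)=\TV(v)+2\Hu(S_u\setminus S_v)$.
\end{definition}

For a piecewise smooth pair, \eqref{eq} contains \eqref{cav} away from the cracks $S_u\setminus S_v$, together with the continuity of $\partial_\nu u$ across them. Condition \eqref{ineq} then reads $(u^+-u^-)\,\partial_\nu u\ge0$, where the normal $\nu$ points to the side of $u^+$. So insulating cracks are allowed, and so are all transmission conditions $\partial_\nu u=\beta\,(u^+-u^-)$ with $\beta\ge0$.

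The lower bound for the length in the next statement is of the type proved in \cite{BCS}. We include a short argument.

\begin{proposition}\label{compact}
Let $\delta_n,\eps_n\to0$ and let $v_n\in\cK$ satisfy $\ell:=\liminf_nG_{\eps_n}(v_n)<\infty$. Then a subsequence of $(v_n,u_{\delta_n}(v_n))$ converges to a dissipative state $(v,u)$ with $\cL(v,u)\le\ell$.
\end{proposition}

\begin{proof}
We keep the notation $u_n$, $a_n$ and extract subsequences without relabelling. We may suppose that $G_{\eps_n}(v_n)\to\ell$. By the Modica--Mortola compactness theorem \cite{Mo}, we may also suppose that $v_n\to v\in BV(\Omega;\{0,1\})$ in $L^1$ and a.e.

Fix $\tau\in(0,\frac12)$ and set $c_\tau=2\gamma\int_\tau^{1-\tau}\sqrt W$. Since $G_{\eps_n}(v_n)\ge2\gamma\int_\Omega\sqrt{W(v_n)}|\nabla v_n|$, the coarea formula gives $t_n\in(\tau,1-\tau)$ such that $\chi_n=\chi_{\{v_n>t_n\}}$ satisfies
\[
c_\tau\TV(\chi_n)\le G_{\eps_n}(v_n),\qquad|\chi_n-v|\le\frac{|v_n-v|}\tau,\qquad\int_\Omega\chi_n|\nabla u_n|^2\le\frac C\tau.
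\]
Apply the $SBV$ compactness theorem \cite[Theorems 4.7 and 4.8]{AFP} to $\chi_nu_n$. We obtain $u\in SBV(\Omega)$ with $\Hu(S_u)<\infty$, $\chi_nu_n\to u$ in $L^1$ and $\chi_n\nabla u_n\rightharpoonup\nabla u$ in $L^2$. Then $vu_n\to u$ as well, so the subsequence and $u$ can be taken independent of $\tau$. It follows that $(v_n,u_n)\to(v,u)$ and that the first line of conditions in Definition \ref{diss} holds.

Let $V$ be a weak $L^2$ limit of $\sqrt{a_n}\nabla u_n$. Computing the weak limit of $\chi_n\sqrt{a_n}\nabla u_n$ in two ways, we get $vV=v\nabla u=\nabla u$. Consequently
\[
a_n\nabla u_n\rightharpoonup\nabla u,\qquad a_nu_n\nabla u_n\rightharpoonup u\nabla u,\qquad
\liminf_n\int_\Omega a_n|\nabla u_n|^2\varphi\ge\int_\Omega|\nabla u|^2\varphi\quad(\varphi\ge0).
\]
Passing to the limit in \eqref{weak} yields \eqref{eq}. Doing so with $\phi=u_n\varphi$ yields \eqref{ineq}.

Finally, let $\mu$ be a weak$^*$ limit of $|D\chi_n|$, so that $c_\tau\mu(\Omega)\le\ell$. If $\zeta\in C^1(\R;[-1,1])$, then $\zeta(u_n)\chi_n\to\zeta(u)v$ in $L^1$ and
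\[
|D(\zeta(u_n)\chi_n)|\le|D\chi_n|+C_\zeta\,\chi_n|\nabla u_n|\,dx.
\]
The last density is bounded in $L^2$, so the singular part of $|D(\zeta(u)v)|$ is at most $\mu$. The choice $\zeta=1$ gives $\mu\ge\Hu$ on $S_v$. At $\Hu$-a.e. point of $S_u\setminus S_v$ the approximate limit of $v$ is $1$, because $0\le u\le\kappa v$. Hence $\mu\ge|\zeta(u^+)-\zeta(u^-)|\,\Hu$ on this set. Now take, for each pair of rationals $p<q$, a function $\zeta$ equal to $-1$ below $p$ and to $1$ above $q$. This gives $\mu\ge2\Hu$ on $S_u\setminus S_v$. Thus $c_\tau\cL(v,u)\le\ell$, and $c_\tau\to1$ as $\tau\to0$.
\end{proof}

The converse is the core of the paper. Its proof is given in the Appendix.

\begin{theorem}\label{density}
For every dissipative state $(v,u)$ there are smooth cavities $D_n$ such that
\[
\mathbf s(D_n)\to(v,u),\qquad\limsup_n\Per(D_n)\le\cL(v,u).
\]
\end{theorem}

\begin{remark}
The proof of Proposition \ref{compact} also applies with $a_n=v_n=\chi_n=\chi_{\Omega_{D_n}}$ and $u_n=u(D_n)$. So the dissipative states are exactly the limits of solutions of \eqref{cav} for smooth cavities of bounded perimeter, and $\cL$ is the least asymptotic perimeter needed to reach them.
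\end{remark}

\section{Reconstruction of cavities}\label{sec:rec}

Throughout this section $\delta_n\in(0,1)$ and $\eps_n>0$ are arbitrary sequences tending to zero. Functionals are extended by $+\infty$ to the rest of $L^1(\Omega)$, and $\Gamma$-limits are taken in $L^1(\Omega)$. We regard $J(D)$ as a function of $\chi_{\Omega_D}$.

\subsection{Phase-field approximation of a given cavity}

\begin{lemma}\label{profile}
Let $D$ be a Lipschitz cavity. For large $n$ there are $v_n\in\cK$, with $\{v_n\ge\eta\}=\Omega_D$ up to a null set, such that
\[
v_n\to\chi_{\Omega_D}\text{ in }L^1(\Omega),\qquad\limsup_nG_{\eps_n}(v_n)\le\Per(D),\qquad u_{\delta_n}(v_n)\to u(D)\text{ in }L^2(\partial\Omega).
\]
\end{lemma}

\begin{proof}
We use the usual profiles \cite{Mo}, normalized at the level $\eta$ as in \cite{BCPR}. For $s>0$, solve $\zeta'=\sqrt{W(\zeta)+s}$, $\zeta(0)=\eta$, until $\zeta$ reaches $0$ and $1$, and extend $\zeta$ by these constants. Let $\rho$ be the signed distance from $\partial D$, positive in $\Omega_D$. For small $\eps$ the function $\zeta(\rho/\eps)$ belongs to $\cK$ and has the required level set, and it tends to $\chi_{\Omega_D}$ as $\eps\to0$. For a Lipschitz set, $|\{0<\pm\rho<r\}|/r\to\Per(D)$ as $r\to0$ \cite{ACV}. Therefore
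\[
\lim_{\eps\to0}G_\eps(\zeta(\rho/\eps))=\gamma\Per(D)\int_\R\big(\zeta'^2+W(\zeta)\big)\le2\gamma\Per(D)\int_0^1\sqrt{W+s}.
\]
A diagonal choice $s=s_n\to0$ gives the first two assertions. The third follows from Lemma \ref{cont}.
\end{proof}

\subsection{Analysis of the $\Gamma$-limit on $\cK$}

For $v\in L^1(\Omega)$ define, with the convention $\inf\emptyset=+\infty$,
\begin{equation}\label{J0}
J_0(v)=\inf\Big\{\frac12\int_\Sigma(u-u_{meas})^2+\alpha\cL(v,u):(v,u)\text{ is a dissipative state}\Big\}.
\end{equation}

\begin{theorem}\label{main}
Under Assumptions \ref{as1}--\ref{as3}, the functionals $J_{\delta_n,\eps_n}$, defined on the whole of $\cK$, $\Gamma$-converge to $J_0$. The functional $J_0$ is the lower semicontinuous envelope of $J$ restricted to smooth cavities, and also of $J$ restricted to Lipschitz cavities. The infimum in \eqref{J0} is attained whenever it is finite.
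\end{theorem}

\begin{proof}
Let $J'$ and $J''$ be the lower and upper $\Gamma$-limits, and let $\overline J_{\rm sm}$ and $\overline J_{\rm Lip}$ be the two envelopes.

\emph{(i)} Let $v_n\to v$ with $\liminf_nJ_{\delta_n,\eps_n}(v_n)<\infty$. Apply Proposition \ref{compact} to a subsequence realizing the lower limit. It provides a dissipative state $(v,u)$ with
\begin{equation}\label{liminf}
\frac12\int_\Sigma(u-u_{meas})^2+\alpha\cL(v,u)\le\liminf_nJ_{\delta_n,\eps_n}(v_n).
\end{equation}
Hence $J_0\le J'$.

\emph{(ii)} By Lemma \ref{profile}, $J''(\chi_{\Omega_D})\le J(D)$ for every Lipschitz cavity. Since $J''$ is lower semicontinuous, $J''\le\overline J_{\rm Lip}$. By Theorem \ref{density}, $\overline J_{\rm sm}\le J_0$. Altogether
\[
J_0\le J'\le J''\le\overline J_{\rm Lip}\le\overline J_{\rm sm}\le J_0.
\]
The last assertion follows from \eqref{liminf} applied to a recovery sequence.
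\end{proof}

By Proposition \ref{known}(ii) and the direct method, $J_{\delta,\eps}$ has a minimizer on every nonempty convex subset of $\cK$ which is closed in $H^1(\Omega)$.

\begin{corollary}\label{minima}
Let $v_n$ minimize $J_{\delta_n,\eps_n}$ on $\cK$. Then
\[
\lim_nJ_{\delta_n,\eps_n}(v_n)=\min J_0=\inf\{J(D):D\text{ a smooth cavity}\}.
\]
The sequence $(v_n)$ is precompact in $L^1(\Omega)$. Each of its limit points minimizes $J_0$ and is the limit of a minimizing sequence of smooth cavities for $J$.
\end{corollary}

\begin{proof}
Comparison with $v\equiv1$ bounds $G_{\eps_n}(v_n)$, so Proposition \ref{compact} gives precompactness. The remaining claims follow from Theorem \ref{main} and the fundamental theorem of $\Gamma$-convergence.
\end{proof}

\begin{remark}\label{strict}
In general $J_0$ differs from $J$ even on $X_{0,1}$. Let $D,D^\dagger\in\cD$ be distinct, with $D$ contained in the interior of $D^\dagger$, and let $u_{meas}=u(D^\dagger)|_\Sigma$. Then $(\chi_{\Omega_D},u(D^\dagger))$ is a dissipative state, in which $\partial D^\dagger$ is an insulating crack. Hence
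\[
J_0(\chi_{\Omega_D})\le\alpha\Per(D)+2\alpha\Per(D^\dagger).
\]
This is less than $J(D)$ as soon as $4\alpha\Per(D^\dagger)<\int_\Sigma(u(D)-u(D^\dagger))^2$, and the integral is positive by Proposition \ref{known}(iii).
\end{remark}

\subsection{A convex set on which the $\Gamma$-limit is $J$}\label{sub:hull}

Let $\cC_\eta\subset\cK$ be the closed convex hull of $\cK_\eta$ in $H^1(\Omega)$. Indicator functions are extreme points of $L^\infty(\Omega;[0,1])$. As in Milman's converse to the Krein--Milman theorem, one can thus expect convexification to create no new sharp limits. The next lemma makes this quantitative.

\begin{lemma}\label{affine}
Let $\eta_0=\min\{\eta,1-\eta\}$.

\emph{(i)} For every $v\in\cC_\eta$ and every measurable $E\subset\Omega$,
\[
\eta_0\dist_{L^1}(\chi_E,X_{0,1})\le\|v-\chi_E\|_{L^1(\Omega)}.
\]

\emph{(ii)} For every $D\in\cD$ and every compact $F\subset\Omega_D$ there is $c>0$ such that all $v\in\cC_\eta$ satisfy
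\[
v\ge\eta\big(1-c^{-1}\|v-\chi_{\Omega_D}\|_{L^1(\Omega)}\big)\quad\text{a.e. in }F.
\]
\end{lemma}

\begin{proof}
On $\cK$ the map $v\mapsto\|v-\chi_E\|_{L^1}=\int_E(1-v)+\int_{\Omega\setminus E}v$ is affine and continuous. Each of the two inequalities therefore defines a closed convex subset of $\cK$, and it is enough to consider $v\in\cK_\eta$. Let $\{v\ge\eta\}=\Omega_{D'}$ with $D'\in\cD$. Then $|v-\chi_E|\ge\eta_0|\chi_{\Omega_{D'}}-\chi_E|$, which proves (i).

If $D'\cap F=\emptyset$, then $v\ge\eta$ in $F$ and (ii) holds. Otherwise take $x\in D'\cap F$ and $r=\min\{r_0,\dist(F,D)\}$. The uniform Lipschitz condition gives $|D'\setminus D|\ge|D'\cap B_r(x)|\ge c_0r^2$, with $c_0>0$ depending only on $r_0$ and $L_0$. So $\|v-\chi_{\Omega_D}\|_{L^1}\ge c:=\eta_0c_0r^2$, and the right-hand side in (ii) is nonpositive.
\end{proof}

\begin{theorem}\label{hull}
Under Assumptions \ref{as1} and \ref{as2}, let $\cK_\eta\subset\mathcal A\subset\cC_\eta$. Then the restrictions of $J_{\delta_n,\eps_n}$ to $\mathcal A$ $\Gamma$-converge to the restriction of $J$ to $X_{0,1}$.
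\end{theorem}

\begin{proof}
Let $v_n\in\mathcal A$ converge to $v$, with $J_{\delta_n,\eps_n}(v_n)$ bounded. By Proposition \ref{compact}, $v$ is an indicator function and $\TV(v)\le\liminf_nG_{\eps_n}(v_n)$. By Lemma \ref{affine}(i) and Proposition \ref{known}(i), $v=\chi_{\Omega_D}$ with $D\in\cD$. Lemma \ref{affine}(ii) allows us to apply Lemma \ref{cont}, so the misfit terms converge to that of $D$. This proves the lower bound. For $D\in\cD$, Lemma \ref{profile} gives a recovery sequence in $\cK_\eta$.
\end{proof}

The set $\cC_\eta$ is convex and weakly closed, it contains the recovery profiles, and every indicator function in its $L^1$ closure belongs to $X_{0,1}$. These are the properties asked for in \cite[Section 7]{BCPR}. On this set all the parameters can be sent to zero at once.

\begin{corollary}\label{regul}
Let $D^\dagger\in\cD$ and let $u^n_{meas}\to u(D^\dagger)$ in $L^2(\Sigma)$. Let $\alpha_n\to0$, with $\eps_n/\alpha_n$ bounded. If $v_n$ minimizes $J_{\delta_n,\eps_n}$ on $\cC_\eta$, with datum $u^n_{meas}$ and parameter $\alpha_n$, then $v_n\to\chi_{\Omega_{D^\dagger}}$ in $L^1(\Omega)$.
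\end{corollary}

\begin{proof}
By Lemma \ref{profile} applied to $D^\dagger$, the minimum values $m_n$ tend to zero. Thus $\int_\Omega W(v_n)\le\eps_nm_n/(\gamma\alpha_n)\to0$, and so $\|v_n-\chi_{\{v_n>1/2\}}\|_{L^1}\to0$. By Lemma \ref{affine}(i) and the compactness of $X_{0,1}$, any subsequence of $(v_n)$ has a further one converging to some $\chi_{\Omega_D}$ with $D\in\cD$. Since $m_n\to0$, Lemmas \ref{affine}(ii) and \ref{cont} give $u(D)=u(D^\dagger)$ on $\Sigma$. By Proposition \ref{known}(iii), $D=D^\dagger$.
\end{proof}

\section{Final remarks}\label{sec:fin}

In \cite{BCPR} the use of $\cK$ is supported by the numerical observation that the computed phase fields lie in $\cK_\eta$. Corollary \ref{minima} justifies it without that property: minimization over $\cK$ asymptotically solves the perimeter-penalized problem among all smooth cavities. If the prior information $D\in\cD$ is to be retained, the convex set $\cC_\eta$ does so, although we offer no practical way of projecting onto it.

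Theorem \ref{main} concerns two dimensions and one measurement, as do the theorems of \cite{BCPR}. Both restrictions are used in the Appendix, which works with the stream function of a single current. The proof of Theorem \ref{hull} applies unchanged to finitely many sources. We do not claim the analogue of Corollary \ref{regul} on $\cK$. It would require a uniqueness theorem for dissipative states of least length with given data.

\section{Appendix}

To prove Theorem \ref{density} we cover $\omega$ by a fine grid. In each square whose boundary meets the jump set, we describe the current by a finite planar network (Lemma \ref{network}). We then build this network with insulating walls inside a very small disc (Lemma \ref{cell}). Apart from the energy dissipated in the resistors, no sharp constant is needed, because these squares have vanishing total area.

The two lemmas share the following setting. Let $Q$ be an open unit square. A prime denotes the counterclockwise tangential derivative on $\partial Q$, and $\nabla^\perp=(\partial_2,-\partial_1)$, so that $\nabla^\perp\psi\cdot\nn=\psi'$. A set of $m\ge1$ points divides $\partial Q$ into open arcs $I_1,\dots,I_m$. We are given a Borel function $u:\overline Q\to[0,\kappa]$, whose restriction to $I_i$ belongs to $H^1(I_i)$ and has mean value $c_i$. We are also given $\psi\in H^1(Q)$, with trace in $H^1(\partial Q)$, and $\mu\ge0$ such that
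\begin{equation}\label{H}
\int_{\partial Q}\varphi u\psi'-\int_Qu\,\nabla^\perp\psi\cdot\nabla\varphi\ge-\mu
\qquad\text{for all Lipschitz }\varphi:\overline Q\to[0,1].
\end{equation}
We set $\mathsf e^2=\sum_i\int_{I_i}(|u'|^2+|\psi'|^2)$, so that $|u-c_i|\le2\mathsf e$ on $I_i$. Two pairs of points, or of disjoint arcs, of $\partial Q$ \emph{interlace} if their members alternate in the cyclic order.

\begin{lemma}\label{network}
Let $\tau>0$. There are $b\in L^2(\partial Q)$ with $\|b-\psi'\|_{L^2}\le\tau$, a set $\cN$ of at most $3m$ ordered pairs $(i,j)$ with $i\ne j$ and, for each of them, a number $q_{ij}>0$ and open arcs $H_{ij}\subset I_i$, $H_{ji}\subset I_j$, such that:
\begin{enumerate}
\item[(i)] all these arcs are disjoint, and no two of the pairs $\{H_{ij},H_{ji}\}$ interlace;
\item[(ii)] $q_{ij}\le\int_{H_{ij}}|b|$ and $q_{ij}\le\int_{H_{ji}}|b|$;
\item[(iii)] $\sum_it_i\int_{I_i}b=\sum_{\cN}q_{ij}(t_j-t_i)$ for all $t_1,\dots,t_m\in\R$;
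\item[(iv)] $\sum_{\cN}q_{ij}|c_j-c_i|\le\int_{\partial Q}u\psi'+6m\mu+12\mathsf e^2+\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $t>0$, take a continuous piecewise affine function $\tilde\psi$ such that, with $b=\tilde\psi'$,
\[
\|\nabla\tilde\psi-\nabla\psi\|_{L^2(Q)}+\|b-\psi'\|_{L^2(\partial Q)}\le t.
\]
To obtain it, approximate the trace in $H^1(\partial Q)$, extend the error to $Q$, and use the density of piecewise affine functions in $H^1_0(Q)$. By refining the triangulation and perturbing $\tilde\psi$, we may assume that the $m$ points are nodes and that the nodal values are distinct. In this proof $o(1)$ refers to $t\to0$.

\emph{Strips.} Let $s<s'$ be consecutive nodal values. If $\{s<\tilde\psi<s'\}$ meets a triangle, it does so in a convex set which meets exactly two edges. So each component of this subset of $\overline Q$ is either a closed chain of such pieces, disjoint from $\partial Q$, or a chain joining two open segments of $\partial Q$. We call a chain of the second kind a \emph{strip}, and the two segments its \emph{ends}. The strips obtained from all choices of $s,s'$ are disjoint, so the ends of two strips do not interlace. The ends cover $\partial Q$ up to finitely many points.

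Inside $Q$ a strip $T$ is bounded by level lines of $\tilde\psi$. Hence $\chi_T\nabla^\perp\tilde\psi$ is divergence free, and $\chi_T\nabla\tilde\psi$ is the gradient of a Lipschitz function. In particular the integrals of $b$ over the two ends of $T$ are opposite.

For $i\ne j$, let $T_{ij}=T_{ji}$ be the union of the strips with one end in $I_i$ and the other in $I_j$, and put
\[
q_{ij}=\int_{T_{ij}\cap I_j}b=-q_{ji},\qquad\cN=\{(i,j):q_{ij}>0\}.
\]
Let $H_{ij}$ be the smallest subarc of $I_i$ containing $T_{ij}\cap I_i$. Then (ii) is clear. Property (iii) holds because a strip with both ends in $I_j$ does not contribute to $\int_{I_j}b$.

Suppose that $H_{ij}$ meets $H_{il}$, with $j\neq l$. After exchanging $j$ and $l$ if necessary, there are points $x<y<z$ of $I_i$ which are joined by strips to points $x'\in I_j$, $y'\in I_l$, $z'\in I_j$. The pair $\{y,y'\}$ separates $x$ from $z$, but not $x'$ from $z'$. So it interlaces with $\{x,x'\}$ or with $\{z,z'\}$, which is impossible. The arcs are thus disjoint. Each pair $\{H_{ij},H_{ji}\}$ contains the ends of a strip, and (i) follows. The pairs of $\cN$ are then the edges of a simple planar graph on $m$ vertices, so there are at most $3m$ of them.

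\emph{Direction of the current.} Fix $(i,j)\in\cN$ and write $q=q_{ij}$. Let $F$ be a Lipschitz function with $\nabla F=\chi_{T_{ij}}\nabla\tilde\psi$, so that $F'=\chi_{T_{ij}}b$ on $\partial Q$. It is constant on each of the two components of $\partial Q\setminus(H_{ij}\cup H_{ji})$. Its increments along $H_{ji}$ and $H_{ij}$ are $q$ and $-q$, so we may take the two constants to be $0$ and $q$. Set
\[
\zeta(s)=\min\big\{1,\,t^{-1/2}\dist(s,\R\setminus(0,q))\big\},\qquad\varphi=\zeta(F).
\]
Then $\varphi=0$ on $\partial Q\setminus(H_{ij}\cup H_{ji})$. A strip with both ends in $I_j$, or both in $I_i$, does not contribute to $\int\varphi b$, since $\varphi$ is constant on it. Together with the disjointness of the arcs proved above, this gives
\[
\int_{I_j}\varphi b=\int_{I_j}\zeta(F)F'=\int_0^q\zeta=-\int_{I_i}\varphi b,\qquad0\le q-\int_0^q\zeta\le2t^{1/2}.
\]
Moreover $\nabla^\perp\tilde\psi\cdot\nabla\varphi=0$ and $|\nabla\varphi|\le t^{-1/2}|\nabla\tilde\psi|$. So the integral over $Q$ in \eqref{H} is bounded in modulus by $\kappa t^{1/2}\|\nabla\tilde\psi\|_{L^2}=o(1)$, and \eqref{H} yields
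\[
q_{ij}(c_i-c_j)\le\mu+2\mathsf e\int_{H_{ij}\cup H_{ji}}|b|+o(1).
\]
Summing, and using (i) and $\int_{\partial Q}|b|\le2\mathsf e+o(1)$, we get
\[
\sum_{\cN}q_{ij}(c_i-c_j)^+\le3m\mu+4\mathsf e^2+o(1).
\]
On the other hand, by (iii),
\[
\sum_{\cN}q_{ij}(c_j-c_i)=\sum_ic_i\int_{I_i}b\le\int_{\partial Q}u\psi'+4\mathsf e^2+o(1).
\]
Since $|a|=a+2(-a)^+$, property (iv) holds for small $t$.
\end{proof}

Suppose now that some of the arcs $I_i$ are marked as \emph{void}, and that $u=0$ on them. Let $\nu$ be the integral of $|\psi'|$ over the void arcs. Let $B_{2\lambda}(x_0)\subset Q$, and let $\Delta_i=\{x_0+t(x-x_0):x\in I_i,\ 0<t<1\}$ be the cone over $I_i$. In the next lemma $C$ is an absolute constant and $C_\lambda$ depends only on $\lambda$; in particular neither depends on $m$.

\begin{lemma}\label{cell}
For every $\tau>0$ there are an open set $U_Q\subset Q$ and $u_Q\in H^1(U_Q;[0,\kappa])$ with the following properties.
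\begin{enumerate}
\item[(i)] Outside $\overline B_\lambda(x_0)$, the set $U_Q$ coincides with the union of the cones over the non-void arcs. The set $\partial U_Q\cap\overline B_\lambda(x_0)$ is contained in finitely many segments and circular arcs, of total length at most $C\lambda m$.
\item[(ii)] $u_Q=u$ on the non-void arcs.
\item[(iii)] For every $w\in H^1(U_Q;[0,\kappa])$, with the convention $w=0$ on the void arcs,
\[
\int_{\partial Q}(w-u)\psi'\le\frac12\int_{U_Q}\big(|\nabla w|^2-|\nabla u_Q|^2\big)+C_\lambda\mathsf e^2+6m\mu+\kappa\nu+\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{network} with a small parameter $\tau'$; here $o(1)$ refers to $\tau'\to0$, uniformly in $w$. Let $\cN'$ be the set of pairs in $\cN$ which involve no void arc, and let $\Pi=\sum_{\cN'}q_{ij}|c_j-c_i|$. We use polar coordinates $(r,\theta)$ centred at $x_0$ and identify arcs of $\partial Q$ with intervals of angles. Arc length on $\partial Q$ and angle are comparable up to a factor $C_\lambda$.

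\emph{The set.} For non-void $I_i$, let $Z_i=\Delta_i\cap\{r>\lambda\}$. Put $\lambda'=e^{-2\pi}\lambda$. For $(i,j)\in\cN'$, consider the two \emph{ducts}
\[
\{\lambda'<r<\lambda,\ \theta\in H_{ij}\},\qquad\{\lambda'<r<\lambda,\ \theta\in H_{ji}\},
\]
of angular widths $\ell_1,\ell_2\le2\pi$. Consider also the \emph{chamber}, which is the interior of the convex hull of their two inner arcs. By Lemma \ref{network}(i), all ducts and chambers are disjoint.

Up to a translation, the conformal coordinates $y=(\theta,\log r)$ turn the first duct into the rectangle $(-\ell_1/2,\ell_1/2)\times(-\pi,\pi)$. They preserve Dirichlet integrals. Set
\[
\Lambda=\frac{\pi|c_j-c_i|}{2q_{ij}},\qquad\varrho_1=\frac{\ell_1}4,\qquad\varrho_0=e^{-\Lambda}\varrho_1,
\]
and remove from this duct the wall $\{y_2=0,\ |y_1|\ge\varrho_0\}$. This leaves an exponentially small gap, as in the planar Neumann sieve \cite{Da,Mu}. We call $N_{ij}=\{\varrho_0<|y|<\varrho_1,\ y_2\ne0\}$ the \emph{neck}.

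Let $V_{ij}$ be the union of the chamber, the two ducts without the wall, and the four open arcs at the ends of the ducts. Let $U_Q$ be the union of all the sets $Z_i$ and $V_{ij}$. It is open and satisfies (i).

\emph{The function.} The angle and the normalized position along each ray map $Z_i$ onto a rectangle $I_i\times(0,1)$. The differential of this map and its inverse are bounded by $C_\lambda$. In $Z_i$, let $u_Q$ be affine along rays, equal to $u$ on $I_i$ and to $c_i$ on $\{r=\lambda\}$. By the Poincar\'e inequality on $I_i$, its Dirichlet integral there is at most $C_\lambda\int_{I_i}|u'|^2$.

In the first duct of $V_{ij}$, let $u_Q=c_i$ on $\{y_2>0,\ |y|\ge\varrho_1\}$, $u_Q=c_j$ on $\{y_2<0,\ |y|\ge\varrho_1\}$ and $u_Q=(c_i+c_j)/2$ on $\{|y|\le\varrho_0\}$. In each half of the neck, let $u_Q$ be affine in $\log|y|$. In the rest of $V_{ij}$, let $u_Q=c_j$. If $c_i=c_j$, the neck is empty and $u_Q$ is constant in $V_{ij}$. Otherwise its Dirichlet integral in $V_{ij}$ is $\pi(c_j-c_i)^2/(2\Lambda)=q_{ij}|c_j-c_i|$. Thus (ii) holds, and
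\begin{equation}\label{upper}
\int_{U_Q}|\nabla u_Q|^2\le\Pi+C_\lambda\mathsf e^2.
\end{equation}

\emph{The resistance of $V_{ij}$.} Let $w_{ij}$ and $w_{ji}$ be the means of $w$ on the outer arcs of the two ducts. We claim that
\begin{equation}\label{resist}
|w_{ij}-w_{ji}|\le\Big(\frac{2\Lambda}\pi\Big)^{1/2}\|\nabla w\|_{L^2(N_{ij})}+\frac C{\min\{\ell_1,\ell_2\}^{1/2}}\|\nabla w\|_{L^2(V_{ij}\setminus N_{ij})}.
\end{equation}
In the first duct, compare the means of $w$ on five successive curves: $\{y_2=\pi\}$, $\{y_2=\ell_1/2\}$, the upper half circles of radii $\varrho_1$ and $\varrho_0$, and the lower half circle of radius $\varrho_0$. The four differences are bounded by the $L^2$ norm of $\nabla w$ in the region between the curves, multiplied respectively by
\[
(\pi/\ell_1)^{1/2},\qquad C,\qquad(\Lambda/\pi)^{1/2},\qquad C.
\]
The first and third bounds follow by integrating along vertical and radial segments. The other two are trace and Poincar\'e inequalities in Lipschitz domains whose shape is fixed up to scaling. The lower half of the duct is symmetric, and the two halves of the neck together give the first term of \eqref{resist}. Crossing the second duct costs a factor $(2\pi/\ell_2)^{1/2}$.

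It remains to cross the chamber. We use non-crossing chords, in the spirit of the boundary-to-boundary transport estimates of \cite{DS}. Rescale so that $\lambda'=1$. Parametrize the two arcs by $A(s)$ and $B(s)$, $0<s<1$, with constant speeds $\ell_1,\ell_2$ and opposite orientations. The chords $[A(s),B(s)]$ are disjoint. A chord of length $d=d(s)$ meets the circle at an angle whose sine is $d/2$. So the injective map $(s,t)\mapsto(1-t)A(s)+tB(s)$ has Jacobian $\frac12d^2((1-t)\ell_1+t\ell_2)$ in absolute value. By the Cauchy--Schwarz inequality,
\[
\int_0^1|w(B)-w(A)|\,ds\le\int_0^1\!\!\int_0^1|\nabla w((1-t)A+tB)|\,d(s)\,dt\,ds\le\Big(\frac2{\min\{\ell_1,\ell_2\}}\Big)^{1/2}\|\nabla w\|_{L^2},
\]
the last norm being taken in the chamber. This proves \eqref{resist}. By Lemma \ref{network}(ii), $q_{ij}^2/\min\{\ell_1,\ell_2\}\le C_\lambda\int_{H_{ij}\cup H_{ji}}b^2$. Multiplying \eqref{resist} by $q_{ij}$ and using Young's inequality, we obtain
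\begin{equation}\label{link}
q_{ij}|w_{ij}-w_{ji}|\le\frac12q_{ij}|c_j-c_i|+\frac12\int_{V_{ij}}|\nabla w|^2+C_\lambda\int_{H_{ij}\cup H_{ji}}b^2.
\end{equation}

\emph{Proof of (iii).} For void $I_i$ let $w_i=0$. Otherwise let $w_i$ be the mean of $w$ on the rectangle representing $Z_i$. This rectangle has height $1$ and width at most $2\pi$. The Poincar\'e inequality and the one-dimensional trace inequality along rays therefore give
\begin{equation}\label{trace}
\int_{I_i}|w-w_i|^2+\int_{I_i}|w(\lambda,\theta)-w_i|^2\,d\theta\le C_\lambda\int_{Z_i}|\nabla w|^2,
\end{equation}
where the first integral is taken on $\partial Q$. By Lemma \ref{network}(iii),
\[
\int_{\partial Q}wb=\sum_i\int_{I_i}(w-w_i)b+\sum_{\cN}q_{ij}(w_j-w_i).
\]
By Lemma \ref{network}(i)--(ii), the pairs in $\cN\setminus\cN'$ contribute at most $\kappa\nu+o(1)$. The same two properties, \eqref{trace} and the Cauchy--Schwarz inequality give
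\[
\sum_i\int_{I_i}|w-w_i||b|+\sum_{\cN'}q_{ij}\big(|w_i-w_{ij}|+|w_j-w_{ji}|\big)\le C_\lambda\|b\|_{L^2}\|\nabla w\|_{L^2(\bigcup Z_i)}.
\]
Combining this with \eqref{link} and Young's inequality, we find
\[
\int_{\partial Q}w\psi'\le\frac12\Pi+\frac12\int_{U_Q}|\nabla w|^2+C_\lambda\mathsf e^2+\kappa\nu+o(1).
\]
Add one half of \eqref{upper}, and bound $\Pi$ by Lemma \ref{network}(iv). For small $\tau'$ this gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
We work with the precise representatives of $u$ and $v$, and set
\[
\sigma=\nabla u,\qquad g=u^3-f,\qquad S=S_u\cup S_v.
\]
By \eqref{eq} and \eqref{ineq}, in the sense of distributions,
\begin{equation}\label{distr}
\dive\sigma=g,\qquad\dive(u\sigma)\ge ug.
\end{equation}
Let $k=1$ on $S_v$ and $k=2$ on $S_u\setminus S_v$, so that $\cL(v,u)=\int_Sk\,d\Hu$. Fix $\lambda\in(0,\frac14)$. Below, $h$ is the size of a grid, $C$ does not depend on $h$ or $\lambda$, and $o(1)$ refers to $h\to0$ with $\lambda$ fixed.

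\medskip\noindent\emph{First step: choice of the grid.}
Choose the axes so that the tangent to the rectifiable set $S$ is $\Hu$-a.e. parallel to neither of them. This excludes only countably many directions. There are finitely many disjoint compact $C^1$ arcs $Y_l$, along which both coordinates are strictly monotone, and numbers $k_l\in\{1,2\}$, such that
\begin{equation}\label{arcs}
\sum_lk_l\Hu(Y_l)\le\cL(v,u)+\lambda,\qquad\Hu(S')\le\lambda,\quad\text{where }S'=S\setminus\bigcup_l\big(Y_l\cap\{k=k_l\}\big).
\end{equation}
Indeed, up to length $\lambda$, the set $S$ is a finite disjoint union of compact sets, each with constant $k$ and lying on a $C^1$ curve whose tangent is never parallel to an axis. It suffices to cover each of them by finitely many disjoint closed subarcs of its curve, contained in a small neighbourhood of it.

We select a grid by averaging over translations, a standard device for free discontinuity problems (see e.g. \cite{Ch}). For $y\in(0,h)^2$, let $\cQ$ be the family of open squares of the lattice $y+h\mathbb Z^2$ whose closure meets $\overline\omega$. For small $h$ they are compactly contained in $\Omega$. Let $\cG=\bigcup_{\cQ}\partial Q$ and $P=S\cap\cG$.

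By Fubini's theorem and slicing \cite[Theorems 3.107 and 3.108]{AFP}, the following holds for a.e. $y$. The set $P$ is finite, lies in $\overline\omega$ and contains no vertex. On each component of $\cG\setminus P$, the function $v$ is identically $0$ or $1$, while $u$ is absolutely continuous along segments, its derivative being the tangential component of $\sigma\in L^2(\cG)$. The values of $u$ and $v$ on $\cG$ are $\Hu$-a.e. their traces from both sides. We call \emph{void} the part of $\cG\setminus P$ where $v=0$. There $u=0$, and $\sigma=0$ $\Hu$-a.e.

Choose a sequence of mollifiers along which the mollifications of $u$, $\sigma$ and $u\sigma$ converge in $L^2$ with summable errors. For a.e. $y$ they also converge in $L^2(\cG)$. Then \eqref{distr} gives, for $Q\in\cQ$,
\begin{align}
\int_Q(\sigma\cdot\nabla\phi+g\phi)&=\int_{\partial Q}\phi\,\sigma\cdot\nn&&\text{for all }\phi\in H^1(Q),\label{green}\\
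\int_{\partial Q}\varphi u\,\sigma\cdot\nn-\int_Qu\,\sigma\cdot\nabla\varphi&\ge\int_Q\varphi ug&&\text{for all Lipschitz }\varphi\ge0.\label{green2}
\end{align}

Let $\sigma_Q$ be the mean of $\sigma$ in $Q$, and set
\[
\Theta_h=\sum_{Q\in\cQ}\Big(h\int_{\partial Q}|\sigma-\sigma_Q|^2+\int_Q|\sigma-\sigma_Q|^2\Big).
\]
The average of $\Theta_h$ over $y$ is the square of a seminorm of $\sigma$, and is at most $C\|\sigma\|_{L^2}^2$. It tends to zero with $h$ for continuous fields, and hence for all fields in $L^2$. The averages of $h\,\#P$ and $h\,\#(P\cap S')$ are at most $2\Hu(S)$ and $2\lambda$. By Markov's inequality we can thus choose $y=y_h$ so that all the above properties hold and
\begin{equation}\label{grid}
h\,\#P\le C,\qquad h\,\#(P\cap S')\le8\lambda,\qquad\Theta_h=o(1).
\end{equation}

Let $m_Q=\#(P\cap\partial Q)$. We call a square \emph{cut} if $m_Q\ge1$. Otherwise we call it \emph{full} or \emph{empty}, according as $v=1$ or $v=0$ on $\partial Q$. By \eqref{grid}, $h\sum m_Q\le C$, so the cut squares have total area at most $Ch$. Consequently
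\begin{equation}\label{small}
\sum_{Q\text{ cut}}h\int_{\partial Q}|\sigma|^2\le2\Theta_h+8\sum_{Q\text{ cut}}\int_Q|\sigma|^2=o(1),\qquad
\sum_{Q\text{ cut}}m_Q\,h\,|Du|(\overline Q)=o(1).
\end{equation}
The second relation holds because $|Du|$ has no atoms, so that $\max_Q|Du|(\overline Q)\to0$.

\medskip\noindent\emph{Second step: construction of the domain.}
Let $Q$ be a cut square, and let $z$ be the gradient of the Newtonian potential of $g\chi_Q$. This field is continuous, with $\dive z=g$ in $Q$ and $|z|\le Ch$. Hence $\sigma-z=\nabla^\perp\psi$ for some $\psi\in H^1(Q)$. By \eqref{green}, $\psi'=(\sigma-z)\cdot\nn\in L^2(\partial Q)$. Let $\varphi:\overline Q\to[0,1]$ be Lipschitz. Integrating by parts with the mollifications of $u$ and passing to the limit, we get
\[
\int_{\partial Q}\varphi u\,z\cdot\nn-\int_Qu\,z\cdot\nabla\varphi\le\int_Q\varphi ug+Ch|Du|(\overline Q).
\]
Subtracting this from \eqref{green2} yields \eqref{H} with $\mu=Ch|Du|(\overline Q)$. Note that \eqref{H} is invariant under dilations.

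For small $h$, the set $\overline Q$ meets at most one arc $Y_l$. Take $x_Q'\in\overline Q$, on that arc if there is one. Then take $x_Q$ with $|x_Q-x'_Q|\le3\lambda h$ and $B_{2\lambda h}(x_Q)\subset Q$. After rescaling, apply Lemma \ref{cell} with centre $x_Q$, the points $P\cap\partial Q$, and $\tau=h^2$. Here $\mathsf e^2\le Ch\int_{\partial Q}|\sigma|^2+Ch^4$ and $\nu\le Ch^2$. Replacing $\psi'$ by $\sigma\cdot\nn$, and adding the terms of order zero in $\cE$, costs at most $Ch^2$. So for all $w\in H^1(U_Q;[0,\kappa])$,
\begin{equation}\label{cut}
\cE_{U_Q}(w)-\cE_{U_Q}(u_Q)\ge\int_{\partial Q}(w-u)\,\sigma\cdot\nn-r_Q,
\end{equation}
where $r_Q=C_\lambda\big(h\int_{\partial Q}|\sigma|^2+Ch^2\big)+Cm_Q\,h\,|Du|(\overline Q)$. By \eqref{small}, $\sum_{Q\text{ cut}}r_Q=o(1)$.

Let $O=\Omega\setminus\bigcup_{\cQ}\overline Q$; its closure does not meet $\overline\omega$. Let $A$ be the union of $O$ and the full squares. Define
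\[
U=A\cup\{x\in\cG\setminus P:v(x)=1\}\cup\bigcup_{Q\text{ cut}}U_Q,\qquad K_h=\Omega\setminus U.
\]
By Lemma \ref{cell}(i), $U$ is open. So $K_h$ is compact, and it lies within distance $\sqrt2h$ of $\omega$.

\medskip\noindent\emph{Third step: estimate of the length.}
Let $D^0$ be the polygonal set formed by the closures of the empty squares and of the cones over the void arcs. Its boundary is contained in the union of the segments $[x_Q,p]$ with $p\in\partial Q\cap S_v$. Let $L$ be the union of the segments $[x_Q,p]$ with $p\in\partial Q\cap P\setminus S_v$, of the circles $\partial B_{\lambda h}(x_Q)$, and of the curves in Lemma \ref{cell}(i).

We have $\partial K_h\subset\partial D^0\cup L$. Moreover $U\cap D^0$ lies in the discs $\overline B_{\lambda h}(x_Q)$, and $L$ contains both their boundaries and the part of $\partial K_h$ inside them. Therefore
\[
\{0<\dist(\cdot,K_h)<r\}\subset\{0<\dist(\cdot,D^0)<r\}\cup\{\dist(\cdot,L)<r\},
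\]
and so
\[
\cM(K_h)\le\Hu(\partial D^0)+2\Hu(L)\le\sum_{Q\text{ cut}}\ \sum_{p\in P\cap\partial Q}k(p)\,|p-x'_Q|+C\lambda h\sum_{Q}m_Q.
\]
By \eqref{grid}, the last term and the contribution of the points $p\in S'$ are at most $C\lambda$. The remaining points of $P\cap\partial Q$ lie on the arc $Y_l$ which meets $\overline Q$, and they have $k(p)=k_l$. By strict monotonicity, $Y_l\cap\overline Q$ is a subarc which can meet $\partial Q$ only at its end points. It contains $x_Q'$, so these points contribute at most $k_l\Hu(Y_l\cap Q)$. By \eqref{arcs},
\begin{equation}\label{length}
\cM(K_h)\le\cL(v,u)+C\lambda.
\end{equation}

\medskip\noindent\emph{Fourth step: convergence of the solutions.}
Define $u_h\in H^1(U;[0,\kappa])$ to be $u$ in $O$, the function $u_Q$ in each $U_Q$, and the harmonic extension of $u|_{\partial Q}$ in each full square. These definitions agree on the non-void part of $\cG\setminus P$. In a full square, $u_h-\sigma_Q\cdot x$ is harmonic and $u_h-u\in BV(Q)$ has zero trace. Hence
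\[
\int_Q|\nabla u_h-\sigma_Q|^2\le Ch\int_{\partial Q}|\sigma-\sigma_Q|^2,\qquad\int_Q|u_h-u|\le h\,|D(u_h-u)|(Q).
\]
By \eqref{grid}, it follows that
\begin{equation}\label{strong}
\|\nabla u_h-\sigma\|_{L^2(A)}+\|u_h-u\|_{L^1(A)}=o(1).
\end{equation}
Likewise $\chi_U-v$ has zero trace in each full or empty square, so that
\begin{equation}\label{sets}
\|\chi_U-v\|_{L^1(\Omega)}\le h\TV(v)+Ch.
\end{equation}

Let $w=u(K_h)$ and $\phi=w-u_h\in H^1(U)$. By \eqref{convex} and \eqref{strong},
\begin{equation}\label{onA}
\cE_A(w)-\cE_A(u_h)\ge\int_A(\sigma\cdot\nabla\phi+g\phi)+\cR_A(w,u)-o(1).
\end{equation}
We claim that
\begin{equation}\label{flux}
\int_A(\sigma\cdot\nabla\phi+g\phi)=-\sum_{Q\text{ cut}}\int_{\partial Q}(w-u)\,\sigma\cdot\nn.
\end{equation}
Since $O$ is at positive distance from $K_h$, a cut-off gives a function of $H^1(\Omega)$ equal to $\phi$ near $\overline O$. Inserting it in \eqref{eq} and in \eqref{green}, we see that $\int_O(\sigma\cdot\nabla\phi+g\phi)$ is the flux of $\phi\sigma$ out of $O$ through $\partial O\cap\Omega$. Add \eqref{green} for the full squares. The fluxes through sides shared by two pieces of $A$ cancel. A non-void segment shared by two cut squares appears twice on the right of \eqref{flux}, with opposite signs and the same trace of $w$. Finally, $\sigma=0$ on the void part of the grid. This proves \eqref{flux}.

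Now add \eqref{onA} and the inequalities \eqref{cut}. The boundary terms cancel by \eqref{flux}. Since $w$ minimizes $\cE_U$, we obtain
\[
0\ge\cE_U(w)-\cE_U(u_h)\ge\cR_A(w,u)-o(1).
\]
Thus $\cR_A(w,u)\to0$. The set $A$ contains a fixed neighbourhood of $\partial\Omega$ in $\Omega$, so $u(K_h)\to u$ in $L^2(\partial\Omega)$. The cut squares have vanishing total area, and in the empty ones $w=0$ and $0\le u\le\kappa v$. In view of \eqref{sets}, we also get $u(K_h)\to u$ in $L^1(\Omega)$. Hence $\mathbf s(K_h)\to(v,u)$.

\medskip\noindent\emph{Fifth step: conclusion.}
By Lemma \ref{smooth} and \eqref{length}, there are smooth cavities $D_n$ with $\mathbf s(D_n)\to(v,u)$ and $\limsup_n\Per(D_n)\le\cL(v,u)+C\lambda$. The constant $C$ does not depend on $\lambda$, so a diagonal argument with $\lambda\to0$ completes the proof.
\end{proof}

\end{document}
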